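\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\HP}{\mathbf{H}P}
\newcommand{\OP}{\mathbf{O}P}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BDiff}{\mathrm{BDiff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BAut}{\mathrm{BAut}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\ob}{\mathrm{ob}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{ncor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{nprop}{Proposition}
\theoremstyle{remark}
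\newtheorem{rem}{Remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title[$\HP^n$-bundles over spheres with nontrivial $\hat A$-genus]{$\HP^n$-bundles over spheres with nontrivial $\hat{A}$-genus: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a smooth $\HP^n$-bundle over $S^k$ whose total space has nontrivial $\hat A$-genus if and only if $k\in\{4,8,\ldots,8n-8\}$, and we settle the same question for the Cayley plane. This follows from a description of the rational Pontrjagin classes of fibre homotopically trivial smooth bundles over spheres with simply connected fibre of even dimension, which requires no stable range.
\end{abstract}

\maketitle

Krannich, Kupers, and Randal-Williams \cite{KKRW} found a smooth $\HP^2$-bundle over $S^4$ whose total space has nonzero $\hat A$-genus, and used it to detect rational homotopy in spaces of positively curved metrics. They produce a block bundle by surgery and then replace it by a fibre bundle, and this second step needs the base to have small dimension compared with the fibre. Frenck \cite{Frenck} carried out their strategy for general simply connected fibres. For $k$ divisible by $4$ he obtains such bundles over $S^k$ with fibre $\HP^n$ if $k=4$ or $k\le(4n+2)/3$, and with fibre $\OP^2$ if $k\le 12$ (for the latter see also \cite{MS}). On the other hand, the $\hat A$-genus vanishes once $k$ exceeds twice the dimension of the fibre \cite[Lemma 2.3]{Wiemeler}. We determine what happens in between.

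\begin{thm}\label{thm:A}
Let $n\geq2$ and $k\geq 1$. A smooth oriented fibre bundle $M\to E\to S^k$ with $\hat A(E)\neq0$ exists
\begin{enumerate}[label=(\roman*)]
\item for $M=\HP^n$ if and only if $k\in\{4,8,\ldots,8n-8\}$,
\item for $M=\OP^2$ if and only if $k\in\{4,8,12,16,20\}$.
\end{enumerate}
In these cases it can be chosen to be fibre homotopically trivial.
\end{thm}

In particular, for $\HP^2$ the possible bases are exactly $S^4$ and $S^8$. Hitchin's argument \cite{Hitchin}, applied as in \cite{KKRW} to the standard metric $g_{\mathrm{st}}$, has the following consequence.

\begin{ncor}
For $M$ and $k$ as in (i) or (ii), the action on $g_{\mathrm{st}}$ induces a nonzero map
\[\pi_{k-1}(\Diff(M))\otimes\Q\longrightarrow\pi_{k-1}(\cR^{\mathrm{scal}>0}(M);g_{\mathrm{st}})\otimes\Q.\]
Hence the spaces of metrics on $M$ of positive sectional and of positive Ricci curvature have nontrivial rational homotopy in degree $k-1$.
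\end{ncor}

We deduce Theorem~\ref{thm:A} from a result about general fibres. Cohomology has rational coefficients throughout. Let $\pi\colon E\to S^k$ be a smooth bundle with closed oriented fibre $M$ and a fibre homotopy trivialisation. Its vertical tangent bundle has Pontrjagin classes
\[p_i(T_\pi E)=1\times p_i(TM)+u\times x_i,\qquad x_i\in H^{4i-k}(M),\]
where $u$ generates $H^k(S^k)$. We call $x=\sum_{i\ge1}x_i$ the \emph{variation} of the bundle. Let $K$ be a multiplicative sequence and $\kappa_j$ the coefficient of $p_j$ in $K_j$. As $u^2=0$, the $K$-genus of $E$ is
\begin{equation}\label{eq:genus}
K'(x):=\int_MK(TM)\cdot\sum_j\kappa_jy_j,
\end{equation}
where $y_j$ is the component of $x/p(TM)$ in degree $4j-k$.

\begin{thm}\label{thm:B}
Let $M$ be a closed, oriented, simply connected smooth manifold of even dimension $d\ge8$, and let $k\ge3$ with $(d,k)\ne(8,12)$. A class $x\in\bigoplus_{i\ge1}H^{4i-k}(M)$ has a nonzero multiple which is the variation of a smooth $M$-bundle over $S^k$ if and only if
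\[\text{(a)}\ \ x_i=0\text{ for all }i\geq d/2\qquad\text{and}\qquad\text{(b)}\ \ L'(x)=0.\]
\end{thm}

\begin{nrem}
The closest earlier result outside the stable range is topological. Building on work of Weiss \cite{WeissPont}, Krannich and Kupers \cite[Theorem D]{KK3} show that fibre homotopically trivial topological block bundles over spheres, with $2$-connected smoothable fibre of dimension at least $13$, can be rationally unblocked in all degrees. They point out that this fails for smooth bundles. We take from them the idea of changing the vertical tangent bundle in directions that the rationalised little discs operad does not see. What we add is the calculation of the obstruction to obtaining a \emph{smooth} bundle in this way. We show that it is a bordism invariant, so that it changes sign with the orientation, and results of Kupers and Randal-Williams \cite{KRW} then identify it with the signature. Odd dimensions and the excluded cases are discussed in Remarks~\ref{rem:odd} and~\ref{rem:left}.
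\end{nrem}

\subsection*{Proof of Theorem~\ref{thm:B}}

The two conditions are necessary for all even $d$ and all $k\geq 2$. Indeed, $L'(x)=\mathrm{sign}(E)=\mathrm{sign}(S^k\times M)=0$. Moreover $T_\pi E$ has rank $d$, so $p_i=0$ for $i>d/2$ and $p_{d/2}=e^2$. The Euler class is the self-intersection of the diagonal $E\to E\times_{S^k}E$, so by Poincar\'e duality it is a fibre homotopy invariant. Thus $e=1\times e(TM)$ and $e^2=0$.

For the converse we may assume $k\le 2d-4$, since otherwise (a) forces $x=0$. The hypothesis on $(d,k)$ then gives $k\le 3d-13$. We write $D=D^d$ and $\pi_j^\Q=\pi_j\otimes\Q$. Let $\Man$ be the $\infty$-category of compact oriented smooth $d$-manifolds and orientation-preserving embeddings. For $W\in\Man$ let $T_r(W)=T_r\Emb_\partial(W,W)$ be the $r$th stage of embedding calculus \cite{WeissEmb}. Thus $T_1(W)$ is the monoid of bundle maps $TW\to TW$ that are fixed over $\partial W$. Extension by the identity makes $\Diff_\partial(W)\to\cdots\to T_2(W)\to T_1(W)$ a diagram of functors on $\Man$. We use the following four results.

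\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item \emph{Convergence and descent.} If $U$ is built from a collar on $\partial W$ by attaching handles of index at most $d-3$, then $\Emb_\partial(U,W)\to T_s\Emb_\partial(U,W)$ is $(s-d+4)$-connected \cite{GW,GK}. The functor $T_s\Emb_\partial(-,W)$ satisfies descent for complete Weiss $s$-covers \cite[Section 6]{KnK}.

\item \emph{Smoothing theory for embedding calculus} \cite[Theorem 4.20 and Section 5]{KK2}. Let $Y_r$ be the classifying space of the automorphisms of the $r$-truncated little $d$-discs operad, and $\BO(d)\to Y_r$ the map given by rotating discs. There is a pullback square
\[\begin{tikzcd}[row sep=small]
T_r(W)\rar\dar&T^p_r(W)\dar\\
T_1(W)\simeq\Map_\partial^{/\BO(d)}(W,W)\rar&\Map_\partial^{/Y_r}(W,W),
\end{tikzcd}\]
where $T_r^p$ is the ``particle'' variant of $T_r$. It is natural in $r$ and compatible with gluing bordisms, so it is natural in $W\in\Man$.

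\item \emph{The rationalised operad.} Let $Y$ be the universal cover of $\BAut(E_{d,\Q})$. For truncated operads, rationalising the operad rationalises the identity component of its automorphisms \cite[Section 7]{KK1}. So $Y$ maps compatibly, under $\BSO(d)$, to the rationalised universal covers of the $Y_r$. The map $\BSO(d-2)\to Y$ is nullhomotopic \cite[Theorem G]{KK3}. Finally, $Y$ is a rational space of finite type with
\[\pi_j(Y)=0\quad\text{for }d<j\le3d-3,\ j\ne3d-5.\]
Indeed, $\pi_{j+1}(Y)$ is the $j$th homology of the graph complex $\mathrm{GC}^2_d$ \cite[Corollary 5]{FTW}. Its one-loop part lies in degrees below $d$. As $d$ is even, the rest is computed by simple graphs with all valences at least $3$ \cite[Section 3]{Willwacher}. Such a graph with $g$ loops has degree at least $g(d-3)+3$, and the only one with $g\le3$ is the tetrahedron, of degree $3d-6$.

\item \emph{Diffeomorphisms of discs} \cite[Theorems A and C, and the discussion following Corollary D]{KRW}. We have $\pi_3^\Q(\BDiff_\partial(D))=0$. Conjugation by a reflection acts on $\pi_j^\Q(\BDiff_\partial(D))$, and for $j<3d-13$ its $(-1)$-eigenspace injects under
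\[\pi^\Q_j(\BDiff_\partial(D))\cong\pi^\Q_{j+d}(\Top(d)/\mathrm{O}(d))\longrightarrow\pi^\Q_{j+d}(\Top/\mathrm{O}(d)).\]
Indeed, the fibre $\Omega^{d+1}(\Top/\Top(d))$ has its rational homotopy in the bands of degrees $[r(d-4)-1,rd-2]$ with $r\ge2$, and the $(-1)$-eigenspace lies in the bands with $r$ odd.
\end{enumerate}

For a pointed space $X$, let $X^\flat$ be the Postnikov $(2d-5)$-truncation of the rationalised universal cover of its base component. Put $P=\prod_{i<d/2}K(\Q,4i)$, so that $\BSO(d)_\Q\simeq P\times K(\Q,d)$ via the Pontrjagin and Euler classes, and put $Z(W)=\Map_*(W/\partial W,\Omega P)$. We call the elements of
\[\pi_{k-1}Z(W)=\bigoplus_{i<d/2}H^{4i-k}(W,\partial W)\]
\emph{admissible}. The gauge group of $TW$ relative to the boundary is $\Omega\Map_\partial(W,\BO(d))$. An admissible $x$ therefore determines a rational family of gauge transformations which varies $p_i$ by $x_i$ and does not vary $e$. Let $\alpha(x)\in\pi^\Q_{k-1}T_1(W)$ be its image. Our aim is to lift $\alpha(x)$ to $\pi^\Q_{k-1}\Diff(M)$, up to a correction supported in a disc. We begin by lifting it through the tower.

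\begin{lem}\label{lem:lift}
There is a natural transformation $\Psi\colon Z(W)^\flat\to\holim_rT_r(W)^\flat$ of functors on $\Man$ whose projection to $T_1(W)^\flat$ sends $x$ to $\alpha(x)$.
\end{lem}

\begin{proof}
By (II), the fibre of $T_r(W)\to T_r^p(W)$ over the identity is
\[G_r(W)=\hofib\big(\Omega\Map_\partial(W,\BO(d))\to\Omega\Map_\partial(W,Y_r)\big),\]
with loops based at the classifying map of $TW$. Define $G(W)$ in the same way using $\BSO(d)_\Q\to Y$, and $G'(W)$ using $\BSO(d)_\Q\to\tau_{\le3d-3}Y$. As $W$ is a finite complex, (III) gives natural maps $G(W)^\flat\to G_r(W)^\flat\to T_r(W)^\flat$, compatibly in $r$. The fibre of $G(W)\to G'(W)$ is $(2d-5)$-connected, so $G(W)^\flat\simeq G'(W)^\flat$. It now suffices to show that $\BSO(d)_\Q\to\tau_{\le3d-3}Y$ factors through $e\colon\BSO(d)_\Q\to K(\Q,d)$, because translation in the factor $P$ then defines a natural map $Z(W)\to G'(W)$.

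Represent the map by $\varphi\colon\Lambda V\to H^*(\BSO(d))$, where $\Lambda V$ is a minimal model. By (III), its composite with the restriction to $A=H^*(\BSO(d-2))$ is homotopic to the trivial map, say by $H\colon\Lambda V\to A\otimes\Lambda(t,dt)$. Suppose that $H$ sends the generators of lower degree than $v$ to multiples of $dt$. Then $H(dv)=0$, since $dv$ is decomposable. So the $dt$-free part of $H(v)$ is constant in $t$, and hence zero. By induction, $\varphi(V)$ lies in the kernel of the restriction, which is the ideal $(e)$. By (III), $V$ has no elements of even degree greater than $d$. Thus $\varphi(V)\subset\Q\cdot e$, and $\varphi$ factors through $\Q[e]$.
\end{proof}

The obstruction to lifting further lies in the homotopy groups of
\[\cS_r(W)=\hofib\big(\BDiff_\partial(W)\to \mathrm{B}T_r(W)^\times\big)\qquad\text{and}\qquad\cS(W)=\holim_r\cS_r(W)^\flat.\]
The next lemma is a rational version of the $2$-type invariance of the Disc-structure space \cite[Theorem A]{KK1}. Its proof follows that reference and \cite[Section 6]{KnK}. Let $J_0$ be the nontrivial linear $D^{d-2}$-bundle over $S^2$.

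\begin{lem}\label{lem:type}
Let $W\in\Man$ be simply connected. If $W$ is spin, then each morphism $D\to W$ induces an equivalence on $\cS$. If $W$ is not spin, then each morphism $J_0\to W$ does. In both cases the induced map on homotopy groups does not depend on the morphism.
\end{lem}

\begin{proof}
Let $J\subset\mathrm{int}(W)$ be a thickened wedge of $2$-spheres such that $\pi_2J\to\pi_2W$ is onto. We first show that $\cS(J)\to\cS(W)$ is an equivalence. Put $C=W\setminus\mathrm{int}(J)$. The pair $(C,\partial J)$ is $2$-connected, so $C$ is built from $\partial W$ by handles of index at most $d-3$ \cite{Wall}. Let $V$ range over the open subsets of $J$ consisting of a collar and at most $r$ discs, and put
\[P_r=\holim_V\Emb_\partial(C\cup V,W),\qquad P_{r,s}=\holim_VT_s\Emb_\partial(C\cup V,W).\]
Isotopy extension gives a fibre sequence $T_r(J)\to P_r\to\Emb_\partial(C,W)$. It receives a map from the fibre sequence $\Diff_\partial(J)\to\Diff_\partial(W)\to\Emb_\partial(C,W)$, so $\pi_j\cS_r(J)\cong\pi_j(P_r,\Diff_\partial(W))$ for $j\geq 2$.

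By descent $P_{r,r}\simeq T_r(W)$, and the composite $T_r(J)\to P_r\to P_{r,r}$ is extension by the identity. For fixed $r$, the connectivity of $P_r\to P_{r,s}$ tends to infinity with $s$. This follows from (I), because by the description of the layers in \cite{WeissEmb} the limit over $V$ lowers connectivity by an amount bounded in terms of $r$ and $d$. The maps $T_s(W)\to P_{r,s}\leftarrow P_r$ therefore provide a pro-inverse to $\{\pi_jP_r\}_r\to\{\pi_jT_r(W)\}_r$. By the five lemma, $\{\pi_j\cS_r(J)\}_r\to\{\pi_j\cS_r(W)\}_r$ is a pro-isomorphism for $j\ge2$. Hence $\cS(J)\simeq\cS(W)$.

If $W$ is spin, choose $J$ to contain the given disc. Then $J$ embeds in $D$, the map $\cS(J)\to\cS(D)$ is an equivalence by the above, and $D\subset J\to D$ is isotopic to the identity. So $\cS(D)\to\cS(J)$ is an equivalence. Any two oriented discs in $W$ are isotopic.

If $W$ is not spin, make two given embeddings of $J_0$ disjoint and choose $J$ to contain both as boundary connected summands. By general position there is an embedding $J\to J_0$ whose restrictions to both summands are isotopic to the identity. It induces an equivalence on $\cS$, and both inclusions $J_0\to J$ induce its inverse.
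\end{proof}

So for simply connected $W$ the rational vector space $\pi_{k-1}\cS(W)$ is canonically $\pi_{k-1}\cS(D)$ or $\pi_{k-1}\cS(J_0)$. An embedding of a spin manifold in a non-spin one induces the map $\iota$ given by $D\subset J_0$. Let $\mathcal K$ be the kernel of
\[\partial\colon\pi_{k-1}\cS(D)\longrightarrow\pi^\Q_{k-1}\BDiff_\partial(D).\]
Applying Lemma~\ref{lem:lift} to $W$ and to its opposite $\overline W$ gives two lifts of $\alpha(x)$. Let $o(W,x)\in\pi_{k-1}\cS(W)$ be the average of their images, which is independent of the orientation. For simply connected $W$, let
\[\ob(W,x)\in\pi_{k-1}\cS(D)/\mathcal K\qquad\text{or}\qquad\ob(W,x)\in\pi_{k-1}\cS(J_0)/\iota\mathcal K\]
be its class, according to whether $W$ is spin or not. This is linear in $x$ and is preserved by extension by zero along morphisms of $\Man$, after applying $\iota$ where necessary.

\begin{lem}\label{lem:bordism}
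Let $M$ and $M'$ be closed and simply connected, with admissible classes $x$ and $x'$ whose components in $H^0=\Q$ agree.
\begin{enumerate}[label=(\roman*)]
\item We have $\ob(S^d,x)=0$ for every admissible $x$.
\item We have $\ob(M\# M',x\# x')=\ob(M,x)+\ob(M',x')$, where $\iota$ is applied to a spin summand if the sum is not spin.
\item Suppose that $M$ and $M'$ are both spin and $(M,x)$ is spin bordant to $(M',x')$, or that neither is spin and the pairs are oriented bordant. Then $\ob(M,x)=\ob(M',x')$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat the two natural transformations in the definition of $o$ separately. The class $o(S^d,x)$ maps to zero in $\pi^\Q_{k-1}\BDiff(S^d)$, since it comes from the tower. As $\Diff(S^d)\simeq\mathrm O(d+1)\times\Diff_\partial(D)$, this proves (i). For the other parts we may assume by linearity that $x$ and $x'$ have a single component, of degree $q=4i-k$. Note that $H^1(M)=0$.

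\emph{The case $q\geq2$.} Both classes are extended by zero from the complement of a disc, which gives (ii). For (iii), make the bordism simply connected by surgery, and choose a handle decomposition with indices between $2$ and $d-1$. Read from a suitable end, each handle is a surgery on some $S^p\times D^{d-p}$ with $1\le p\le d-3$. Hence all levels and the complements $W$ of these pieces are simply connected, and they are spin exactly if $M$ is. The handle is contractible and $q>0$, so the classes on the two adjacent levels are extended by zero from one class in $H^q(W,\partial W)$. They therefore have the same obstruction.

\emph{The case $q=0$.} Here $k=4i$. We may assume $x=1$ and omit it from the notation. Suppose that $M=W\cup Q\cup A$, where $W$ and $A$ are simply connected and $Q=\Sigma\times[0,1]$, with $\Sigma$ either $S^{d-1}$ or $S^p\times S^{d-p-1}$ for some $2\le p\le d-3$. Let $\chi\colon M\to[0,1]$ be $0$ on $W$, the projection on $Q$, and $1$ on $A$. Represent $1\in\pi_{k-1}K(\Q,k-1)$ by a map $g$ on $D^{k-2}\times\mathbf R$ supported in the interior of $D^{k-2}\times[0,1]$. Then $1\in\pi_{k-1}Z(M)$ is represented by
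\[D^{k-2}\times[-1,1]\ni(y,s)\longmapsto\big(m\mapsto g(y,s+\chi(m))\big).\]
The half $s\le0$ lies in $Z(Q\cup A)$ and the half $s\ge0$ lies in $Z(W\cup Q)$. They are two nullhomotopies of a map $S^{k-2}\to Z(Q)$ which depends only on $\Sigma$. The image of this map in $\cS(Q)$ is nullhomotopic by Lemma~\ref{lem:type}, since we could take $A$ to be spin. Fixing a nullhomotopy of it, we obtain
\[o(M)=c_+(W)+c_-(A),\]
where $c_+(W)\in\pi_{k-1}\cS(W\cup Q)$ does not depend on $A$ and $c_-(A)\in\pi_{k-1}\cS(Q\cup A)$ does not depend on $W$. It follows that
\begin{equation}\label{eq:cut}
\ob(W\cup A)-\ob(W\cup A')=\ob(W'\cup A)-\ob(W'\cup A'),
\end{equation}
with $\iota$ applied where necessary. For $\Sigma=S^{d-1}$, this and (i) give (ii).

Now take $A=S^p\times D^{d-p}$, $A'=D^{p+1}\times S^{d-p-1}$, and $W'=\overline A$. Then \eqref{eq:cut} says that a surgery on $S^p$ changes $\ob$ by $\delta_p=\ob(S^p\times S^{d-p})$, and for $W=\overline{A'}$ it says that $\delta_{p+1}=-\delta_p$. In (iii), surgery makes the bordism simply connected, with $\pi_2=0$ in the spin case and with $\pi_2=\mathbf Z/2$ detected by $w_2$ otherwise. It is then $2$-connected relative to both ends, so it is a composite of surgeries with $2\le p\le d-3$. It remains to show that $\delta_3=0$.

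For $k=4$ this holds because $\pi_{3}\cS(D)=\mathcal K$ by (IV). For $k\ge8$, let $S^3$ act on $M=S^3\times S^{d-3}$ by left multiplication. It then acts on the pointed spaces $Z(M)^\flat$ and $\cS(M)$, compatibly. A splitting $S^{k-1}\to S^3_+\wedge S^{k-4}$ of the projection defines compatible operations $\pi_{k-4}\to\pi_{k-1}$ on both. On $Z(M)$ the operation sends the generator $v\in H^3(M)\subset\pi_{k-4}Z(M)$ to $\pm1\in H^0(M)$. So it is enough to see that $v$ maps to zero in $\pi_{k-4}\cS(M)$. Now $v$ is extended by zero from $D^3\times S^{d-3}$. This manifold embeds in $D$, inducing an equivalence on $\cS$, and the extension of $v$ to $H^3(D,\partial D)=0$ vanishes.
\end{proof}

We can now calculate the obstruction. Formula \eqref{eq:genus} also defines $L'(x)$ for admissible classes on manifolds with boundary.

\begin{nprop}
There is a class $\beta\in\pi_{k-1}^\Q\BDiff_\partial(D)$ with the following property. Let $W\in\Man$ be simply connected, with empty or connected boundary, and let $x$ be admissible. Then the image of $\alpha(x)$ in $\pi_{k-1}^\Q\cS_1(W)$ comes from a class $s\in\pi_{k-1}^\Q\cS_1(D)$ with $\partial s=L'(x)\cdot\beta$.
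\end{nprop}

\begin{proof}
It suffices to show that $\ob(W,x)$ is represented by a class $\tilde s\in\pi_{k-1}\cS(D)$ with $\partial\tilde s=L'(x)\cdot\beta$. Passing to the double and extending $x$ by zero, we may assume that $W=M$ is closed.

Suppose first that $M$ is spin. Let $\tilde s\in\pi_{k-1}\cS(D)$ correspond to $o(M,x)$, and let $s$ be its image in $\pi^\Q_{k-1}\cS_1(D)$. The pair $(M\#\overline M,x\# x)$ is spin bordant to a sphere, so Lemma~\ref{lem:bordism} gives $\ob(\overline M,x)=-\ob(M,x)$. On the other hand $o(\overline M,x)=o(M,x)$, and the two identifications with $\pi_{k-1}\cS(D)$ differ by a reflection of $D$. Hence $\partial s$ lies in the $(-1)$-eigenspace of the reflection. As $k-1<3d-13$, it is determined by its image in $\pi^\Q_{k-1+d}(\Top/\mathrm O(d))$, by (IV).

To find this image, define $\cS^t(W)$ like $\cS_1(W)$, but using homeomorphisms and stable topological bundle maps. Under Morlet's equivalence and the Alexander trick, $\cS_1(D)\to\cS^t(D)$ is the stabilisation $\Omega^d\Top(d)\to\Omega^d\Top$ on base components. The image we want is thus that of the stabilisation $t\in\pi^\Q_{k-1+d}(\Top)$ of $s$. Regard $t$ as a family of stable bundle automorphisms of $M$ supported in $D$. Then $\alpha(x)-t$ vanishes in $\pi^\Q_{k-1}\cS^t(M)$, so a multiple of it is realised by a fibre homotopically trivial topological $M$-bundle over $S^k$. Its total space has signature zero.

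If $d+k=4m$, the signature theorem therefore gives $L'(x)=h_m\cdot p_m(t)$. Here $h_m\ne0$ is the coefficient of $p_m$ in $L_m$, and $p_m\colon\pi^\Q_{4m-1}(\Top)\to\Q$ is an isomorphism. If $4\nmid d+k$, then $t=0$ and $L'(x)=0$. In both cases $\partial s$ is a linear function of $L'(x)$ which does not depend on $M$, and this defines $\beta$.

Suppose now that $M$ is not spin. Spin and oriented bordism agree rationally. So for some $c\geq1$, the disjoint union of $c$ copies of $(M,x)$ is bordant to a pair $(M_0,x_0)$ with $M_0$ spin and, after surgery, simply connected. Then $L'(x_0)=c\cdot L'(x)$. Applying Lemma~\ref{lem:bordism} to the bordant non-spin manifolds $\#^{c+1}M$ and $M_0\# M$ gives $c\cdot\ob(M,x)=\iota\,\ob(M_0,x_0)$, so the claim follows from the spin case.
\end{proof}

To finish, let $x$ satisfy (a) and (b), and take $s$ as in the Proposition. Since $\partial s=0$, the class $s$ comes from some $a\in\pi_{k-1}^\Q T_1(D)=\pi^\Q_{k-1+d}(\mathrm O(d))$. Then $\alpha(x)-a$ vanishes in $\pi_{k-1}^\Q\cS_1(M)$, so a nonzero multiple of it lifts to $\pi_{k-1}\Diff(M)$. This multiple comes from the gauge group, so the resulting smooth bundle over $S^k$ is fibre homotopically trivial. Its variation is the same multiple of $x-x'$, where $x'\in H^d(M)$ is the contribution of $a$ and vanishes unless $d+k=4m$. In that case $h_m\int_Mx'=L'(x')=L'(x)=0$, because the bundle has signature zero. So $x'=0$, and Theorem~\ref{thm:B} is proved.\qed

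\subsection*{Proof of Theorem~\ref{thm:A}}

For dimension reasons we may assume $k=4b$. The Sullivan models show that $\pi_k^\Q\mathrm{BhAut}(M)$ is $\Q$ for $k=8,12,\ldots,4n+4$ if $M=\HP^n$, is $\Q$ for $k=16,24$ if $M=\OP^2$, and is zero otherwise. In the range where we claim that $\hat A(E)=0$, it is therefore nonzero only for $(\HP^2,12)$ and $(\OP^2,24)$.

In these two cases write $M=G/H$ with $G=\mathrm{Sp}(3)$ or $F_4$. The ring $H^*(\mathrm BH)$ is generated over $H^*(\mathrm BG)$ by one class $z$, with one cubic relation in degree $k$. It has no indecomposables in degree $k$, so the generator of $H^*(\mathrm BG)$ in that degree occurs linearly in the relation. Hence $z^3\neq0$ on some bundle over $S^k$ with structure group $G$, and this bundle generates $\pi_k^\Q\mathrm{BhAut}(M)$. Its total space is spin and has positive scalar curvature, so its $\hat A$-genus is zero.

As $\hat A$ is additive on $\pi_k\BDiff(M)$, we need only consider fibre homotopically trivial bundles. By Theorem~\ref{thm:B}, of which we use only the necessity part when $(d,k)=(8,12)$, we have to decide whether there is an admissible $x$ with $L'(x)=0\ne\hat A'(x)$. The coefficients of $p_j$ in $L_j$ and $\hat A_j$ are (see for instance \cite{BB})
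\begin{equation}\label{eq:coeff}
h_j=\sum_{\nu\ge1}(-1)^{\nu-1}(\pi\nu/2)^{-2j}>0\qquad\text{and}\qquad a_j=-\sum_{\nu\ge1}(2\pi\nu)^{-2j}<0.
\end{equation}

For $\OP^2$, with generator $z\in H^8$, we have $p=1+6z+39z^2$ by \cite{BH}. Hence $L=1+\frac{14}{15}z+z^2$ and $\hat A=1-\frac1{240}z$, and \eqref{eq:genus} gives
\begin{align*}
L'(1)&=h_b-\tfrac{28}5h_{b+2}-3h_{b+4},&L'(z)&=\tfrac{14}{15}h_{b+2}-6h_{b+4},\\
\hat A'(1)&=\tfrac1{40}a_{b+2}-3a_{b+4},&\hat A'(z)&=-\tfrac1{240}a_{b+2}-6a_{b+4}.
\end{align*}
By \eqref{eq:coeff} we have $h_{j+2}/h_j>16/\pi^4>0.16425$ and $a_{j+2}/a_j<(2\pi)^{-4}$. So $L'(1)$, $L'(z)$, and $\hat A'(1)$ are negative, whereas $\hat A'(z)$ is positive. For $b\le5$ both $1$ and $z$ are admissible, and a combination of them has $L'=0\neq\hat A'$. For $b=6,7$ only the multiples of $1$ are admissible, and $L'(1)\neq0$. For $b\ge8$ only $0$ is admissible. This proves (ii).

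For $\HP^n$, put $N=2n+2$, so that $p=(1+z)^N/(1+4z)$ by \cite{BH}. The admissible classes are the polynomials in $z$ of degree at most $2n-1-b$. If $b<n$, these include $z^n$ and $z^{n-1}$, and with $m=n+b$ we have
\[K'(z^{n-1})/K'(z^n)=(2n-2)(\kappa_1\kappa_{m-1}/\kappa_m-1).\]
The fraction $\kappa_1\kappa_{m-1}/\kappa_m$ is positive for $L$ and negative for $\hat A$, so $L'$ and $\hat A'$ are linearly independent. If $b\ge2n$, only $0$ is admissible. The next lemma gives existence for $n\le b\le2n-2$ and nonexistence for $b=2n-1$, and so completes the proof.

\begin{lem}\label{lem:numbers}
For $n\le b\le2n-1$ we have $L'(1)\ne0$, and the linear forms $L'$ and $\hat A'$ given by \eqref{eq:genus} are linearly independent on the span of $1$ and $z$.
\end{lem}

\begin{proof}
Write $x=\gamma(-z)$ and $f(w)=\gamma(w)(1-4w)(1-w)^{-N}$. Let $L(z)$ and $\hat A(z)$ be the power series giving the total classes of $\HP^n$, and let $[w^n]$ denote the coefficient of $w^n$. By \eqref{eq:genus} and \eqref{eq:coeff},
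\begin{align*}
\ell(\gamma)&:=(-1)^n(\tfrac\pi2)^{2n+2b}L'(x)=\sum_{\nu\geq1}(-1)^{\nu-1}\nu^{-2b}\,[w^n]\,L(-\tfrac{\pi^2}4w)f(w/\nu^2),\\
\fa(\gamma)&:=(-1)^{n+1}(2\pi)^{2n+2b}\hat A'(x)=\sum_{\nu\geq1}\nu^{-2b}\,[w^n]\,\hat A(-4\pi^2w)f(w/\nu^2).
\end{align*}
For $n\le6$ one evaluates the finite sums \eqref{eq:genus}. For all $n\le b\le2n-1$ the two ratios lie in the following intervals, which proves the lemma in these cases.
\[\begin{array}{c|ccccc}
n&2&3&4&5&6\\\hline
\ell(1)/\ell(w)&(-1.3,-0.7)&(-30,-9)&(2.3,2.8)&(1.4,1.6)&(1.1,1.3)\\
\fa(1)/\fa(w)&(0.6,0.7)&(1.4,1.6)&(2.2,2.3)&(2.7,2.8)&(3.2,3.3)
\end{array}\]
For $n\ge7$ we will show that
\begin{equation}\label{eq:signs}
\fa(w)>0,\quad\fa(1-2w)>0,\quad\ell(1)<0,\quad\ell(w)<0<\ell(1-2w).
\end{equation}

\emph{The signs of $\fa$.} With $B(w)=\pi\sqrt w/\sin(\pi\sqrt w)$ we have $\hat A(-4\pi^2w)=B^{2n}(1-2wB'/B)$. Hence $[w^n]\hat A(-4\pi^2w)F=\frac1n[w^{n-1}]B^{2n}F'$ for every power series $F$. The $\nu$th term of $\fa(\gamma)$ is thus a positive multiple of $[w^{n-1}]Vg$, where $V=\sum V_jw^j=B(\nu^2w)^{2n}(1-w)^{-N-1}$ and
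\[g=\begin{cases}1+(2n-7)w-8nw^2&\text{if }\gamma=w,\\(2n-4)-(12n-10)w+16nw^2&\text{if }\gamma=1-2w.\end{cases}\]
The logarithmic derivative of $V$ gives $jV_j=\sum_{l\ge1}\lambda_lV_{j-l}$ with $\lambda_l=2n\nu^{2l}\zeta(2l)+2n+3$. So $V_j>0$ and $jV_j\ge\lambda_1V_{j-1}$, where $\lambda_1\ge5.28n+3$. For $\gamma=w$ this yields
\[[w^{n-1}]Vg\ge\big(5+(2n-7)-1.52(n-2)\big)V_{n-2}>0.\]
For $\gamma=1-2w$ and $\nu\ge2$ we have $\lambda_1\geq15n$, so the first term of $g$ already outweighs the second. For $\nu=1$ the $\lambda_l$ decrease, so subtracting consecutive recursions gives $jV_j\le(\lambda_1+j-1)V_{j-1}$. In particular $(n-2)V_{n-2}\le6.3nV_{n-3}$, and therefore
\[[w^{n-1}]Vg\ge\Big(\tfrac{(2n-4)(5.28n+3)}{n-1}-(12n-10)+2.53(n-2)\Big)V_{n-2}>0.\]

\emph{The term $\nu=1$ of $\ell$.} Put $R(w)=\frac{\pi\sqrt w}2\cot(\frac{\pi\sqrt w}2)/(1-w)$. The term in question is $[w^n]\gamma(w)R(w)^N/R(4w)$. The product formulas for sine and cosine and the partial fraction expansion of the tangent give $wR'/R=\sum_{j\geq1}\epsilon_jw^j$ and $1/R(4w)=1-\sum_{j\geq1}\phi_jw^j$, where
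\[\epsilon_j=\sum_{\nu\ge2}(-1)^\nu\nu^{-2j},\qquad\phi_j=\frac8{\pi^2}\sum_{\nu=3,5,\ldots}(1-\nu^{-2})\Big(\frac4{\nu^2}\Big)^j.\]
To five decimals, $(\epsilon_1,\epsilon_2,\epsilon_3)=(0.17753,0.05297,0.01445)$ and $(\phi_2,\phi_3)=(0.17159,0.06702)$, and we have $\phi_1=4\epsilon_1$. Moreover $0<\epsilon_j<4^{-j}$ and $\phi_{j+1}\le\frac49\phi_j$ for all $j$, and $\phi_j\ge4.04\cdot4^{-j}$ for $j\ge3$.

The coefficients $r_s$ of $R^N$ satisfy $sr_s=N\sum_j\epsilon_jr_{s-j}$. So they are positive, and $r_s\ge2\epsilon_1r_{s-1}$ for $s\le n$. The coefficients of $R^N/R(4w)$ are
\[\mu_s=-\sum_{j\ge1}\big(\phi_j-\tfrac Ns\epsilon_j\big)r_{s-j}.\]
Since $2<\frac Nn\le\frac{16}7$ and $\frac N{n-1}\le\frac83$, all brackets are positive for $s=n-1$ and $s=n$. Hence
\[-\mu_{n-1}\ge\tfrac43\epsilon_1r_{n-2}\qquad\text{and}\qquad-\mu_n\ge\big(\tfrac{24}7\epsilon_1^2+\phi_2-\tfrac{16}7\epsilon_2\big)r_{n-2}.\]
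Expanding $r_{n-1}$ by the recursion also gives $\mu_n-2\mu_{n-1}\ge\sum_{j\geq1}c_jr_{n-1-j}$, where
\[c_j=2\phi_j-\phi_{j+1}+2\epsilon_{j+1}-\tfrac{16}3(1+\epsilon_1)\epsilon_j.\]
Here $c_1>0.239$, $c_2>-0.028$, and $c_j>0$ for $j\ge3$, while $r_{n-3}\le2.82r_{n-2}$. Altogether, each of $-\mu_{n-1}$, $-\mu_n$, and $\mu_n-2\mu_{n-1}$ exceeds
\[0.15\,r_{n-2}\ \ge\ \rho_n:=0.15\,(N\epsilon_1)^{n-2}/(n-2)!.\]

\emph{The terms $\nu\ge2$ of $\ell$.} Substituting $t=\tanh\sqrt z$ in a residue shows that
\[[z^n]L(z)F(z)=[t^{2n}]\,F(\artanh^2t)/(1-t^4).\]
This is a sum of at most $n/2+1$ Taylor coefficients of $F(\artanh^2t)$. By Parseval's identity, its modulus is at most $\sqrt{n/2+1}$ times the supremum of that function on the unit disc. We apply this to $F(z)=f(-4z/(\pi\nu)^2)$. As $|\mathrm{Im}\artanh t|<\pi/4$ on the disc, the argument of $f$ has real part less than $\frac1{16}$. On the line $w=\frac1{16}+i\tau$, and for $\gamma\in\{1,w,1-2w\}$, we have
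\[|\gamma(w)(1-4w)|^2\le1+16\tau^2+120\tau^4\le(1+\tau^2)^N,\qquad|1-w|^2\ge(\tfrac{15}{16})^2(1+\tau^2).\]
So $|f|\le(\frac{16}{15})^N$ on the half-plane, by the maximum principle. Since $b\ge n$, the terms with $\nu\ge2$ contribute at most
\[(\zeta(2n)-1)(\tfrac{\pi^2}4)^n(\tfrac{16}{15})^N\sqrt{n/2+1}\ \le\ \eta_n:=1.15\cdot0.702^n\sqrt{n/2+1}.\]
Finally $\eta_7<0.21<0.23<\rho_7$, and for $n\geq7$ we have
\[\eta_{n+1}/\eta_n<0.75<2\epsilon_1\big(1+\tfrac1{n+1}\big)^{n+1}\le\rho_{n+1}/\rho_n.\]
So the term $\nu=1$ determines the signs of $\ell$, and \eqref{eq:signs} follows.
\end{proof}

\begin{rem}
For $\HP^2$ over $S^8$ the admissible classes are $x=A+Bz$, and
\[L'(x)=-\frac{178A+142B}{14175},\qquad\hat A'(x)=\frac{16B-11A}{7257600}.\]
The bundle of Theorem~\ref{thm:A} thus has $p_2=7z^2+71\lambda u$ and $p_3=-89\lambda uz$ for some $\lambda\ne0$.
\end{rem}

\begin{rem}\label{rem:odd}
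Let $M$ be closed, oriented, and simply connected of odd dimension $d\ge9$, and let $k\geq3$ be odd with $(d,k)\ne(9,11)$. If $x_i=0$ for $i\ge(d-1)/2$ and $L'(x)=0$, then a nonzero multiple of $x$ is again the variation of a smooth bundle.

To see this, note that a nonzero $x_i$ has odd degree $q\ge3$, so it is rationally pulled back from $S^q$. It is therefore a rational multiple of the dual of a submanifold $N_i$ with trivial normal bundle, which by ambient surgery we can take to be simply connected. Apply the Proposition in dimension $d-1$ and degree $k+1$ to the corresponding multiple of the Thom class of $V_i=N_i\times D^{q-1}$. Taking graphs gives compatible maps $\Omega F(V_i)\to F(V_i\times[0,1])\to F(M)$ for $F=\Diff_\partial$, $T_1$, and $\cS_1$. Hence the image of $\alpha(x_i)$ in $\pi^\Q_{k-1}\cS_1(M)$ comes from some $s_i\in\pi^\Q_{k-1}\cS_1(D^d)$ with $\partial s_i=L'(x_i)\cdot\beta'$, where $\beta'$ does not depend on $i$. So $\partial\sum_is_i=0$, and the last paragraph of the proof of Theorem~\ref{thm:B} applies unchanged.
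\end{rem}

\begin{rem}\label{rem:left}
In odd dimensions we do not decide whether $p_{(d-1)/2}$ can be varied, and we do not treat $d\le7$. The case $(d,k)=(8,12)$ is excluded from Theorem~\ref{thm:B} because $\pi_{11}^\Q\BDiff_\partial(D^8)$ lies just outside the range of (IV). The cases $k\le2$ lie in the range where the block bundle method of \cite{KKRW,Frenck} applies.
\end{rem}

\end{document}
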